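\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\numberwithin{equation}{section}

\newcommand{\B}{{\mathbb B}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title[Fat Hartogs triangles and Hilbert's inequality]{The Bergman projection on fat Hartogs triangles: a proof by Hilbert's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32A25, 32A36}
\begin{abstract}
A short proof is given of the theorem of Edholm and McNeal on the sharp range of $L^p$ boundedness of the Bergman projection of a fat Hartogs triangle. In logarithmic polar coordinates, one average over the angles reduces the estimate to Hilbert's inequality.
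\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Fix $k\in\Z^+$. The fat Hartogs triangle of exponent $k$ is
\begin{equation}\label{D:domain}
\Omega_k:=\{(z_1,z_2)\in\C^2: |z_1|^k<|z_2|<1\}.
\end{equation}
Write $A^p(\Omega_k)$ for the holomorphic functions in $L^p(\Omega_k)$, and $\mathbf{B}_k$ for the orthogonal projection of $L^2(\Omega_k)$ onto $A^2(\Omega_k)$. This note gives an elementary proof of the main result of \cite{EM16}.

\begin{theorem}[Edholm--McNeal]\label{T:main}
The operator $\mathbf{B}_k$ maps $L^p(\Omega_k)$ boundedly into $A^p(\Omega_k)$ exactly when $\frac{2k+2}{k+2}<p<\frac{2k+2}{k}$.
\end{theorem}

The condition on $p$ will appear in the equivalent form
\begin{equation}\label{E:range}
(k+1)\left|1-\frac2p\right|<1.
\end{equation}

Several proofs are known. The original one starts from the closed formula for the Bergman kernel in \cite{Edh16} and applies Schur's test with an auxiliary function adapted to $\Omega_k$. That method is extended to rational exponents in \cite{EM17}, and to Forelli--Rudin operators in \cite{Fu26}. The range has also been recovered from dyadic weighted estimates \cite{HW20} and from restricted type estimates \cite{CH25}.

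The simplest earlier approach that we know transfers the problem to the bidisc. Chakrabarti and Zeytuncu \cite{CZ16} did this for $k=1$. Bender, Chakrabarti, Edholm and Mainkar \cite{BCEM22} did it for all monomial polyhedra, by means of finite coverings; such coverings were also used in \cite{CKY20}. On $\Omega_k$ this approach has four inputs: a transformation law for the projection under a covering, the $L^p$ theorem for the Bergman projection of the disc, a weighted inequality for holomorphic functions, and duality to cross $p=2$.

The proof below needs none of these four, and no auxiliary function has to be found. The monomial series for the kernel shows that the angular mean of its modulus is at most an exponential divided by two hyperbolic sines. Condition \eqref{E:range} says that the hyperbolic sines outgrow the exponential, and what remains is Hilbert's kernel $1/(\xi+\eta)$ in each variable. The same computation treats both sides of $p=2$, bounds the operator with kernel $|\B_k|$, and gives an explicit constant. Apart from Laurent expansions and the inequalities of H\"older, Minkowski and Young, everything used is proved here.

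The individual devices have precedents. Applying Young's inequality along the boundary, so as to leave an operator of Hilbert type in the normal direction, is a familiar technique on half-planes and tube domains; see \cite{BB95}, \cite{BS15}. The monomial basis is that of \cite{Edh16}. Lemma \ref{L:kernel}, proved here by summing a series, can also be read as Bell's formula \cite{Bell82} for the covering $(u,v)\mapsto(uv,v^k)$ used in \cite{CKY20}. The obstruction $1/z_2$ is the one in \cite{CZ16} and \cite{EM16}, and test functions similar to ours occur in \cite{HWweak}. Our contribution is to combine these into a direct proof on $\Omega_k$.

\section{Preliminaries}\label{S:prelim}

Norms $\|\cdot\|_p$ are taken with respect to Lebesgue measure $dV$ on $\Omega_k$, and $\B_k(z,w)$ is the Bergman kernel. As usual, $\mathbf{B}_k$ is called bounded on $L^p$ if $\|\mathbf{B}_kf\|_p\le C\|f\|_p$ for all $f\in L^2\cap L^p$. Let $Q=(0,\infty)^2$, and let $d\theta$ be the Haar measure of mass one on $\T^2=(\R/2\pi\Z)^2$.

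\subsection{Logarithmic polar coordinates}

Off the null set $\{z_1=0\}$, write
\[
z_1=e^{-\xi_1-\xi_2+i\theta_1},\qquad z_2=e^{-k\xi_2+i\theta_2}.
\]
The two inequalities in \eqref{D:domain} become $\xi_1>0$ and $\xi_2>0$, so $(\xi,\theta)$ ranges over $Q\times\T^2$. With $\nu:=(1,k+1)$ we have
\begin{equation}\label{E:volume}
|z_1z_2|=e^{-\nu\cdot\xi},\qquad dV=4\pi^2k\,e^{-2\nu\cdot\xi}\,d\xi\,d\theta.
\end{equation}
The coordinates of a second point $w$ will be called $(\eta,\phi)$.

\subsection{The Bergman kernel}

For $\alpha\in\Z^2$ put $m_1=\alpha_1+1$ and $m_2=m_1+k(\alpha_2+1)$. The map $\alpha\mapsto m$ is a bijection onto the integer pairs with $m_1\equiv m_2 \pmod k$. Since $|z_1z_2\,z^\alpha|=e^{-m\cdot\xi}$, formula \eqref{E:volume} gives
\begin{equation}\label{E:norms}
\|z^\alpha\|_2^2=4\pi^2k\int_Q e^{-2m\cdot\xi}\,d\xi=\frac{\pi^2k}{m_1m_2}\qquad\text{if } m_1,m_2\ge1,
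\end{equation}
and $\|z^\alpha\|_2=\infty$ otherwise. A holomorphic function on the Reinhardt domain $\Omega_k$ is the locally uniform sum of a Laurent series $\sum c_\alpha z^\alpha$. By Parseval's identity in $\theta$, its squared norm is $\sum_{c_\alpha\ne0}|c_\alpha|^2\|z^\alpha\|_2^2$. Hence the monomials with $m_1,m_2\ge1$ form an orthogonal basis of $A^2(\Omega_k)$.

\begin{lemma}\label{L:kernel}
Let $s=z_1\bar w_1$, $t=z_2\bar w_2$ and $\kappa(x)=\sum_{n\ge1}nx^n=x/(1-x)^2$. Then
\[
st\,\B_k(z,w)=\frac1{\pi^2k^2}\sum_{y^k=t}\kappa(s/y)\,\kappa(y).
\]
\end{lemma}

\begin{proof}
If $y^k=t$, then $|y|<1$ and $|s/y|<1$, so
\[
\kappa(s/y)\kappa(y)=\sum_{m_1,m_2\ge1}m_1m_2\,s^{m_1}y^{m_2-m_1}.
\]
Summing over the $k$ roots $y$ removes the terms with $m_1\not\equiv m_2\pmod k$, and turns each remaining term into $k\,m_1m_2\,s^{\alpha_1+1}t^{\alpha_2+1}$. By \eqref{E:norms}, the result is $\pi^2k^2\,st\sum z^\alpha\bar w^\alpha/\|z^\alpha\|_2^2$, summed over the basis. This last series is $\B_k(z,w)$.
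\end{proof}

\subsection{Hilbert's inequality}

We use the classical inequality \cite[Chapter IX]{HLP} in two variables, and recall its proof.

\begin{lemma}\label{L:Hilbert}
For $1<p<\infty$, the operator
\[
HF(\xi):=\int_Q\frac{F(\eta)\,d\eta}{(\xi_1+\eta_1)(\xi_2+\eta_2)}
\]
has norm at most $\pi^2/\sin^2(\pi/p)$ on $L^p(Q)$.
\end{lemma}

\begin{proof}
Substituting $\eta_j=\lambda_j\xi_j$ gives
\[
HF(\xi)=\int_Q\frac{F(\lambda_1\xi_1,\lambda_2\xi_2)}{(1+\lambda_1)(1+\lambda_2)}\,d\lambda.
\]
As a function of $\xi$, the numerator has norm $(\lambda_1\lambda_2)^{-1/p}\|F\|_{L^p(Q)}$. Apply Minkowski's inequality and $\int_0^\infty \lambda^{-1/p}(1+\lambda)^{-1}d\lambda=\pi/\sin(\pi/p)$.
\end{proof}

\section{$L^p$ mapping properties}\label{S:Lp}

\subsection{Unboundedness}

One family of test functions excludes every exponent outside the interval. Put $r=\frac{2k+2}{k}$, with conjugate exponent $r'=\frac{2k+2}{k+2}$.

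\begin{theorem}\label{T:unbounded}
If $0<p\le r'$ or $r\le p\le\infty$, then $\mathbf{B}_k$ is not bounded on $L^p(\Omega_k)$.
\end{theorem}

\begin{proof}
Let $g=1/z_2$, the basis element with $m=(1,1)$. Since $|g|^r=e^{2(k+1)\xi_2}$, formula \eqref{E:volume} shows that $g\notin L^r$. For $0<\epsilon<1$, let $f_\epsilon=|g|^{r-2}g$ where $|z_2|>\epsilon$, and $f_\epsilon=0$ elsewhere. Then $f_\epsilon$ is bounded, and
\[
N_\epsilon:=\int_{\Omega_k} f_\epsilon\,\bar g\,dV=\|f_\epsilon\|_{r'}^{r'}=\int_{\Omega_k\cap\{|z_2|>\epsilon\}}|g|^r\,dV
\]
is positive and tends to $\infty$ as $\epsilon\to0$. Integration in $\theta$ shows that $f_\epsilon$ is orthogonal to all other basis elements, so
\[
\mathbf{B}_kf_\epsilon=N_\epsilon\,g/\|g\|_2^2.
\]
Recall that $\Omega_k$ has finite volume. If $p\ge r$, it follows that $\mathbf{B}_kf_\epsilon\notin L^p$. If $p\le r'$, then $\|f_\epsilon\|_p\le C N_\epsilon^{1/r'}$, so $\|\mathbf{B}_kf_\epsilon\|_p/\|f_\epsilon\|_p\ge c\,N_\epsilon^{1/r}\to\infty$.
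\end{proof}

\subsection{The angular mean of the kernel}

Parseval's identity for the geometric series gives, for $x>0$,
\begin{equation}\label{E:circle}
\frac1{2\pi}\int_0^{2\pi}\big|\kappa(e^{-x+i\psi})\big|\,d\psi=e^{-x}\sum_{n\ge0}e^{-2nx}=\frac1{2\sinh x}.
\end{equation}

\begin{lemma}\label{L:mean}
For $z=(\xi,\theta)$ and $w=(\eta,\phi)$,
\[
4\pi^2k\int_{\T^2}|\B_k(z,w)|\,d\theta\le\frac{e^{\nu\cdot(\xi+\eta)}}{\sinh(\xi_1+\eta_1)\,\sinh(\xi_2+\eta_2)}.
\]
\end{lemma}

\begin{proof}
In Lemma \ref{L:kernel} we have
\[
|st|=e^{-\nu\cdot(\xi+\eta)},\qquad |s/y|=e^{-(\xi_1+\eta_1)},\qquad |y|=e^{-(\xi_2+\eta_2)}.
\]
Take absolute values term by term. Varying $\theta_1$ rotates $s$ and fixes $y$, so by \eqref{E:circle} the mean of $|\kappa(s/y)|$ in $\theta_1$ is $1/(2\sinh(\xi_1+\eta_1))$. As $\theta_2$ makes one turn, the $k$ roots $y$ together sweep out their circle once. So the mean of $\sum_y|\kappa(y)|$ in $\theta_2$ is $k/(2\sinh(\xi_2+\eta_2))$. Multiplying gives the claim.
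\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

Necessity is Theorem \ref{T:unbounded}. Now assume \eqref{E:range} and set $\tau_j=\nu_j(1-2/p)$, so that $|\tau_1|\le|\tau_2|<1$. Given $f\in L^p(\Omega_k)$, let
\[
u(z)=\int_{\Omega_k}|\B_k(z,w)|\,|f(w)|\,dV(w),
\]
and define
\[
F(\xi)=e^{-2\nu\cdot\xi/p}\|f(\xi,\cdot)\|_{L^p(\T^2)},\qquad U(\xi)=e^{-2\nu\cdot\xi/p}\|u(\xi,\cdot)\|_{L^p(\T^2)}.
\]
By \eqref{E:volume}, the norms of $F$ and $U$ in $L^p(Q)$ are $\|f\|_p$ and $\|u\|_p$, each multiplied by $(4\pi^2k)^{-1/p}$.

The kernel depends on the angles only through $\theta-\phi$, so the integration in $\phi$ is a convolution on $\T^2$. Minkowski's inequality in $\eta$, Young's inequality on $\T^2$ and Lemma \ref{L:mean} give
\[
\|u(\xi,\cdot)\|_{L^p(\T^2)}\le\int_Q\frac{e^{\nu\cdot(\xi+\eta)}\,\|f(\eta,\cdot)\|_{L^p(\T^2)}}{\sinh(\xi_1+\eta_1)\,\sinh(\xi_2+\eta_2)}\,e^{-2\nu\cdot\eta}\,d\eta.
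\]
In terms of $F$ and $U$, this reads
\begin{equation}\label{E:key}
U(\xi)\le\int_Q\ \prod_{j=1}^2\frac{e^{\tau_j(\xi_j-\eta_j)}}{\sinh(\xi_j+\eta_j)}\ F(\eta)\,d\eta.
\end{equation}
For $0\le a<1$ and $x>0$ we have
\[
e^{-ax}\sinh x\ge\sinh\big((1-a)x\big)\ge(1-a)x.
\]
Take $a=|\tau_j|$ and $x=\xi_j+\eta_j$, and note that $\tau_j(\xi_j-\eta_j)\le ax$. Then \eqref{E:key} yields
\[
U\le\frac{HF}{(1-|\tau_1|)(1-|\tau_2|)},
\]
and Lemma \ref{L:Hilbert} gives
\begin{equation}\label{E:bound}
\|u\|_p\le\frac{\pi^2}{\sin^2(\pi/p)\,(1-|\tau_1|)(1-|\tau_2|)}\,\|f\|_p.
\end{equation}

Thus $\int\B_k(z,w)f(w)\,dV(w)$ converges absolutely for almost every $z$ and defines a bounded operator on $L^p$. On the dense subspace $L^2\cap L^p$ this operator is $\mathbf{B}_k$, so its range lies in the closed subspace $A^p$. \qed

\medskip

The argument also recovers the extension to other kernels given in \cite{EM16}.

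\begin{corollary}
Suppose that \eqref{E:range} holds and that $K$ is a measurable kernel on $\Omega_k\times\Omega_k$ with $|K(z,w)|\le C|t|\,|1-t|^{-2}|t-s^k|^{-2}$. Then the integral operator with kernel $|K|$ is bounded on $L^p(\Omega_k)$.
\end{corollary}

\begin{proof}
The majorant depends on the angles only through $\theta-\phi$. Put $x_j=\xi_j+\eta_j$. Averaging in $\theta_1$ and then in $\theta_2$ shows that $|st|$ times the angular mean of the majorant is
\[
C\prod_{j=1}^2\frac{e^{-x_j}}{1-e^{-2kx_j}}\le\frac{C}{4\sinh x_1\sinh x_2}.
\]
Up to a constant this is Lemma \ref{L:mean}, and the proof of \eqref{E:bound} applies.
\end{proof}

\section{Concluding Remarks}

1. Condition \eqref{E:range} forces $4/3<p<4$ and $|\tau_1|<1/2$. So \eqref{E:bound} gives, for every $k$,
\[
\|\mathbf{B}_k\|_{L^p\to L^p}\le\frac{4\pi^2}{1-(k+1)|1-2/p|}.
\]
We do not claim that the rate of growth at the endpoints is optimal.

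\medskip

2. The proof applies to $\{|z_1|^k<|z_2|^l<1\}$ with $k,l$ coprime. Take $|z_1|=e^{-\xi_1-l\xi_2}$, $\nu=(1,k+l)$ and $m_2=lm_1+k(\alpha_2+1)$, and replace $\kappa(s/y)$ by $\kappa(s/y^l)$ in Lemma \ref{L:kernel}. Boundedness then follows for $(k+l)|1-2/p|<1$. For the converse, use Theorem \ref{T:unbounded} with $r=\frac{2k+2l}{k+l-1}$ and with $g$ a basis monomial having $m_2=1$; one exists because $k$ and $l$ are coprime. This recovers the range found in \cite{EM17}.

\begin{thebibliography}{99}

\bibitem{BS15} J. S. Bansah and B. F. Sehba, \emph{Boundedness of a family of Hilbert-type operators and of its Bergman-type analogue}, Illinois J. Math. \textbf{59} (2015), 949--977.

\bibitem{BB95} D. B\'ekoll\'e and A. Bonami, \emph{Estimates for the Bergman and Szeg\H{o} projections in two symmetric domains of $\C^n$}, Colloq. Math. \textbf{68} (1995), 81--100.

\bibitem{Bell82} S. R. Bell, \emph{The Bergman kernel function and proper holomorphic mappings}, Trans. Amer. Math. Soc. \textbf{270} (1982), 685--691.

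\bibitem{BCEM22} C. Bender, D. Chakrabarti, L. D. Edholm and M. Mainkar, \emph{$L^p$-regularity of the Bergman projection on quotient domains}, Canad. J. Math. \textbf{74} (2022), 732--772.

\bibitem{CH25} D. Chakrabarti and Z. Huo, \emph{Restricted type estimates on the Bergman projection of some singular domains}, arXiv:2502.21071.

\bibitem{CZ16} D. Chakrabarti and Y. E. Zeytuncu, \emph{$L^p$ mapping properties of the Bergman projection on the Hartogs triangle}, Proc. Amer. Math. Soc. \textbf{144} (2016), 1643--1653.

\bibitem{CKY20} L. Chen, S. G. Krantz and Y. Yuan, \emph{$L^p$ regularity of the Bergman projection on domains covered by the polydisk}, arXiv:1903.10497.

\bibitem{Edh16} L. D. Edholm, \emph{Bergman theory of certain generalized Hartogs triangles}, Pacific J. Math. \textbf{284} (2016), 327--342.

\bibitem{EM16} L. D. Edholm and J. D. McNeal, \emph{The Bergman projection on fat Hartogs triangles: $L^p$ boundedness}, Proc. Amer. Math. Soc. \textbf{144} (2016), 2185--2196.

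\bibitem{EM17} L. D. Edholm and J. D. McNeal, \emph{Bergman subspaces and subkernels: degenerate $L^p$ mapping and zeroes}, J. Geom. Anal. \textbf{27} (2017), 2658--2683.

\bibitem{Fu26} Q. Fu, \emph{$L^p$-boundedness of Forelli--Rudin type operators on rational Hartogs triangles}, arXiv:2606.22365.

\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{HWweak} Z. Huo and B. D. Wick, \emph{Weak-type estimates for the Bergman projection on the polydisc and the Hartogs triangle}, arXiv:1909.05902.

\bibitem{HW20} Z. Huo and B. D. Wick, \emph{Weighted estimates for the Bergman projection on the Hartogs triangle}, arXiv:1904.10501.

\end{thebibliography}

\end{document}
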